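\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{Short Proofs for Long Directed Cycles in Vertex-Transitive Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How long a cycle is forced by symmetry alone? For connected vertex-transitive
digraphs on $n$ vertices, Li and Methuku recently proved that there is always a
directed cycle of length $\Omega(\sqrt n)$, and that there are infinitely many
examples in which every directed cycle misses at least $n/12$ vertices.

We give short, self-contained proofs of both theorems, with better constants.
We show that every strongly connected digraph on at least two vertices has a
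directed cycle that meets each of its images under automorphisms. In the
vertex-transitive case, such a cycle has length at least $\sqrt n$. For the
examples, we replace the vertices of a hexagonal torus by directed triangles.
Counting left and right turns shows that every directed cycle then misses at
least $n/6-3$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry is expected to force long cycles. According to conjectures of
Lov\'asz~\cite{Lov} and Thomassen (see~\cite{Babai}), a connected
vertex-transitive graph has a Hamiltonian path and, with finitely many
exceptions, a Hamiltonian cycle. In 1979, Babai~\cite{Babai} found a cycle of
length $\Omega(\sqrt n)$ in every such graph of order $n\ge3$. Recent preprints
raise this to $n^{2/3-o(1)}$~\cite{BCPS}, to $n^{1-o(1)}$~\cite{LM2}, and to
$\Omega(n)$~\cite{MZ}.

Less is known about the directed problem, whose study began with
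Rankin~\cite{Rankin}. Here Hamiltonicity can fail, as the examples of Trotter
and Erd\H{o}s~\cite{TE} show. Alspach~\cite{Alspach} asked whether the
\emph{perimeter gap}, the number of vertices missed by a longest directed
cycle, can be arbitrarily large. Buci\'c, Hendrey, Mohar, Steiner and
Yepremyan~\cite{BHMSY} obtained a logarithmic gap and conjectured that a linear
gap is possible. Li and Methuku proved their conjecture.

\begin{theorem}[Li and Methuku~\cite{LM}]\label{thm:LM-gap}
There are connected vertex-transitive digraphs of arbitrarily large order $n$
whose perimeter gap is at least $n/12$.
\end{theorem}

Their examples are layered, and the proof rests on the parity of the
permutations between consecutive layers. Our first result asymptotically
doubles the constant, with a proof that only counts turns in the hexagonal
tiling.

\begin{theorem}\label{thm:gap}
For each integer $m\ge3$, there is a connected vertex-transitive digraph on
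$n=6m^2$ vertices whose perimeter gap is at least $n/6-3$.
\end{theorem}

Since $n/6-3\ge n/12$ for $n\ge36$, this contains Theorem~\ref{thm:LM-gap}.
The digraphs we use belong to a known family, the Cayley digraphs with one
generator of order two and one of order three. An observation attributed to
Milnor~\cite{Nathanson} gives a condition under which these have no Hamiltonian
path; see Morris~\cite{Morris} for a proof. We add the choice of the torus and
the count of turns.

In the other direction, it was shown in~\cite{BHMSY} that a directed cycle of
length $\Omega(n^{1/3})$ always exists. Li and Methuku improved the exponent.

\begin{theorem}[Li and Methuku~\cite{LM}]\label{thm:LM-cycle}
The circumference of a connected vertex-transitive digraph of order $n\ge2$ is
$\Omega(\sqrt n)$.
\end{theorem}

Their proof compares the circumference $\ell$ with the directed diameter $d$.
It takes the inequality $\ell\ge n/(9d)$ from the expansion argument
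of~\cite{BHMSY}. It then proves $\ell\ge d/300$ by studying geodesics and
induced cycles in a weighted intersection graph of directed cycles. Together
these give $\ell\ge\sqrt n/(30\sqrt3)$. Our main result is a direct proof of
the following form of Theorem~\ref{thm:LM-cycle}.

\begin{theorem}\label{thm:cycle}
The circumference of a connected vertex-transitive digraph of order $n\ge2$ is
at least $\sqrt n$.
\end{theorem}

The proof uses no expansion, no diameter and no auxiliary graph. We return
instead to Babai's averaging argument, which applies to any cycle that meets
all of its images under automorphisms. In a $2$-connected undirected graph, a
longest cycle has this property. Longest directed cycles can be disjoint, even
in strongly $2$-connected digraphs, and this was identified in~\cite{BHMSY} as
the obstacle to Babai's approach. We avoid the obstacle by choosing a different
cycle.

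\begin{theorem}\label{thm:intersect}
Every strongly connected digraph $D$ on at least two vertices has a directed
cycle $C$ such that $C\cap\phi(C)\ne\varnothing$ for every automorphism $\phi$
of $D$.
\end{theorem}

We construct $C$ by the depth-first search argument of
\cite[Lemma~2.4]{BHMSY}, with the threshold $2n/3$ replaced by $n/2$. The
construction is also close to the directed cycle separators of Kao~\cite{Kao};
see also~\cite{AAK}. The new step is Lemma~\ref{lem:meet}, which shows that any
two cycles obtained in this way intersect.

\subsection{Structure of the paper}
Section~\ref{sec:overview} outlines both arguments.
Section~\ref{sec:central} proves Theorems~\ref{thm:intersect}
and~\ref{thm:cycle}, and Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}.
The two proof sections are independent of each other and of the papers cited
above.

\subsection{Notation}
Digraphs are finite and loopless, and their paths and cycles are always
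directed. A path may be a single vertex, and two opposite arcs form a cycle of
length two. A digraph is \emph{connected} if its underlying graph is connected,
and \emph{strongly connected} if every vertex can reach every other vertex. Its
\emph{circumference} is the maximum length of a cycle. We identify paths and
cycles with their vertex sets when convenient. For $X\subseteq V(D)$ and
$x\notin X$, we write
\[
R_X(x)=\{y:\text{there is a path from $x$ to $y$ in $D-X$}\}.
\]
Note that $x\in R_X(x)$, and that $y\in R_X(x)$ implies
$R_X(y)\subseteq R_X(x)$.

\section{Proof Overview}\label{sec:overview}

\subsection{Proof sketch for Theorem~\ref{thm:gap}}
Replace each vertex of a hexagonal torus by a triangle directed anticlockwise,
and each edge by two opposite arcs. A long directed cycle traces a simple
closed curve on the torus. It uses three vertices of a triangle when it turns
left, but only two when it turns right. A simple closed curve turns left and
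right almost equally often. Hence the cycle uses about $5/2$ vertices per
triangle visited, and so at most about $5/6$ of all vertices.

\subsection{Proof sketch for Theorem~\ref{thm:cycle}}
Extend a path for as long as its last vertex can reach at least half of the
digraph without using the earlier vertices. Close it into a cycle $C$ using the
arc that goes furthest back. This cycle lies in a set of more than $n/2$
vertices, none of which can reach $n/2$ vertices once $C$ is deleted. If two
such cycles were disjoint, their sets would still overlap. This forces each
cycle to reach fewer than $n/2$ vertices when the other is deleted, which is
impossible because every vertex is reached in one of these two ways. Thus $C$
meets all of its images, and averaging gives $|C|^2\ge n$.

\section{Central Cycles and the Square-Root Bound}\label{sec:central}

In this section $D$ is a strongly connected digraph on $n\ge2$ vertices. No
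symmetry is assumed until the proof of Theorem~\ref{thm:cycle}.

\begin{definition}\label{def:central}
A cycle $C$ of $D$ is \emph{central} if there is a set $S\supseteq V(C)$ of
more than $n/2$ vertices, called a \emph{witness}, such that
\begin{itemize}
\item[(i)] every vertex of $S$ can be reached from $C$ within $D[S]$, and
\item[(ii)] $|R_C(x)|<n/2$ for every $x\in S\setminus C$.
\end{itemize}
\end{definition}

\subsection{Central cycles exist}

\begin{lemma}\label{lem:exist}
The digraph $D$ has a central cycle.
\end{lemma}

\begin{proof}
Choose a path $P=v_0\cdots v_k$, as long as possible, such that the set
\[
R=R_{\{v_0,\dots,v_{k-1}\}}(v_k)
\]
has at least $n/2$ vertices. A single vertex qualifies, with $R=V(D)$, so $P$
exists. Note that $v_k$ reaches all of $R$ within $D[R]$, and that every arc
leaving $R$ ends in $\{v_0,\dots,v_{k-1}\}$.

Let $i$ be the least index such that $v_i$ has an in-neighbour $u\in R$. If
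$k=0$, then $R=V(D)$ and $i=0$. If $k\ge1$, then some arc leaves $R$ by strong
connectivity, so $i$ exists and $i<k$. Form a cycle $C$ by following $P$ from
$v_i$ to $v_k$, then a path in $D[R]$ from $v_k$ to $u$, and then the arc
$uv_i$. By the choice of $i$,
\begin{equation}\label{eq:exit}
\text{every arc leaving $R$ ends on $C$.}
\end{equation}

We show that $S=R\cup V(C)$ is a witness. We have $|S|>n/2$, because either
$R=V(D)$ or $v_i\in S\setminus R$. Property~(i) holds because $v_k\in C$.

For~(ii), let $x\in S\setminus C$, so that $x\in R\setminus\{v_k\}$. Let $w$ be
the second vertex of a path from $v_k$ to $x$ in $D[R]$. Then $x\in R_P(w)$.
Since $v_0\cdots v_kw$ is a longer path than $P$, we have $|R_P(w)|<n/2$.
By~\eqref{eq:exit}, a path in $D-C$ starting at $x$ stays inside
$R\setminus\{v_k\}$, and therefore avoids $P$. Hence
$R_C(x)\subseteq R_P(x)\subseteq R_P(w)$, which gives~(ii).
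\end{proof}

\subsection{Central cycles intersect}

\begin{lemma}\label{lem:meet}
Any two central cycles of $D$ have a common vertex.
\end{lemma}

\begin{proof}
Suppose that $C$ and $C'$ are disjoint central cycles, with witnesses $S$ and
$S'$. Both witnesses have more than $n/2$ vertices, so they share a vertex $x$.
Take a shortest path from $x$ to $C\cup C'$. By symmetry, we may assume that it
ends at a vertex $y\in C'$. This path avoids $C$, so $x\in S\setminus C$ and
$y\in R_C(x)$. By~(ii),
\begin{equation}\label{eq:first}
|R_C(y)|\le|R_C(x)|<n/2.
\end{equation}

By~(i), the vertex $y$ reaches all of $S'$ within $D[S']$. If $C$ were disjoint
from $S'$, we would have $S'\subseteq R_C(y)$, contrary to~\eqref{eq:first}. So
there is a vertex $z\in C\cap S'$. As $z\notin C'$, property~(ii) for $C'$
gives
\begin{equation}\label{eq:second}
|R_{C'}(z)|<n/2.
\end{equation}

Now let $v$ be any vertex, and take a shortest path from $C\cup C'$ to $v$. If
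it starts on $C'$, then it avoids $C$, and so $v\in R_C(y)$. If it starts on
$C$, then it avoids $C'$, and so $v\in R_{C'}(z)$. Thus
$R_C(y)\cup R_{C'}(z)=V(D)$, contradicting \eqref{eq:first}
and~\eqref{eq:second}.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:intersect}]
Take a central cycle $C$ from Lemma~\ref{lem:exist}. Its image under any
automorphism is again central, and so meets $C$ by Lemma~\ref{lem:meet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $D$ be connected and vertex-transitive. We first recall why $D$ is strongly
connected. The sets $R_\varnothing(x)$ all have the same size, and
$R_\varnothing(y)\subseteq R_\varnothing(x)$ for every arc $xy$. By
connectivity they all coincide, so they all equal $V(D)$.

Let $C$ be the cycle given by Theorem~\ref{thm:intersect}, and let $\phi$ be a
uniformly random automorphism of $D$. By transitivity, $\phi(x)$ is uniformly
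distributed on $V(D)$ for each vertex $x$. Therefore
\[
1\le\mathbb E\,|C\cap\phi(C)|
=\sum_{x\in C}\mathbb P\bigl(\phi(x)\in C\bigr)=\frac{|C|^2}{n},
\]
and $|C|\ge\sqrt n$.
\end{proof}

\begin{remark}
The inequality $\ell\ge d/300$ of~\cite{LM} also follows, with a better
constant. In a connected vertex-transitive digraph, any two vertices $x,y$ lie
on central cycles, and these cycles intersect. Following one and then the other
leads from $x$ to $y$ in at most $2(\ell-1)$ steps. Hence $\ell\ge d/2+1$.
\end{remark}

\section{Linear Perimeter Gap from the Hexagonal Torus}\label{sec:gap}

\subsection{Construction of the digraph $D$}
Tile the plane by regular hexagons, one of them centred at the origin, and let
$\Lambda$ be the lattice of their centres. For $m\ge3$, let $H$ be the graph of
the tiling taken modulo $m\Lambda$. It is a connected simple cubic graph on
$2m^2$ vertices, drawn on the torus $\mathbb R^2/m\Lambda$.

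\begin{definition}
The vertices of $D$ are the pairs $(v,e)$, where $e$ is an edge of $H$ and $v$
is an end of $e$. Two arcs leave $(v,e)$. One goes to $(v,e')$, where $e'$ is
the next edge at $v$ in anticlockwise order. The other goes to $(w,e)$, where
$w$ is the other end of $e$.
\end{definition}

Thus $D$ has $n=6m^2$ vertices. For each vertex $v$ of $H$, the three pairs
$(v,e)$ form a directed triangle $T_v$.

\subsection{Connectivity and vertex-transitivity}

\begin{lemma}\label{lem:transitive}
The digraph $D$ is connected and vertex-transitive.
\end{lemma}

\begin{proof}
Connectivity is inherited from $H$. Translations by $\Lambda$ and the rotation
by $\pi/3$ about the origin preserve the tiling, the lattice $m\Lambda$ and the
anticlockwise order, so they induce automorphisms of $D$. View $(v,e)$ as the
edge $e$ directed away from $v$. A translation moves the hexagon on its left to
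the origin, and the rotation permutes the six anticlockwise sides of that
hexagon cyclically. Hence all vertices of $D$ lie in one orbit.
\end{proof}

\subsection{Left and right turns are balanced}
A cycle of $H$, traversed in a fixed direction, turns left or right by $\pi/3$
at each vertex. The next lemma is a polygonal case of a classical fact about
simple closed curves on the torus (see~\cite{Reinhart}). We derive it from the
elementary fact that the signed turning angles of a simple polygon in the
plane, each taken in $(-\pi,\pi)$, sum to $\pm2\pi$.

\begin{lemma}\label{lem:turns}
If a cycle of $H$ makes $s$ left turns and $r$ right turns, then $|s-r|\le6$.
\end{lemma}

\begin{proof}
Let $k=s+r$ be the length of the cycle. Traversing it indefinitely in both
directions and lifting to the plane gives a walk $(p_j)_{j\in\Z}$ in the
tiling, with $p_{j+k}=p_j+\tau$ for a fixed $\tau\in m\Lambda$. Note that
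$p_i=p_j$ is possible only if $i\equiv j\pmod k$. If $\tau=0$, then
$p_0\cdots p_{k-1}$ is a simple polygon with total turning $(s-r)\pi/3$, so
$|s-r|=6$.

If $\tau\ne0$, then the points $p_j$ are distinct. Rotate the plane so that
$\tau$ is horizontal, and shift the indices so that $p_0$ is a highest point of
the walk. For an integer $q\ge1$, the point $p_{qk}$ is also a highest point.
Joining both $p_0$ and $p_{qk}$ to a point strictly above their horizontal line
therefore closes $p_0\cdots p_{qk}$ into a simple polygon. Its turning angles at
$p_1,\dots,p_{qk-1}$ sum to $q(s-r)\pi/3\pm\pi/3$, and its other three turning
angles are less than $\pi$ in absolute value. Hence
\[
q\,|s-r|\,\frac{\pi}{3}\le2\pi+3\pi+\frac{\pi}{3}.
\]
Since $q$ is arbitrary, $s=r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
By Lemma~\ref{lem:transitive}, it suffices to show that every cycle $C$ of $D$
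has length at most $5m^2+3$. We may assume that $|C|>3$.

When $C$ enters a triangle $T_v$, it cannot leave at once, since that would
close a cycle of length two. So each visit to $T_v$ uses two or three of its
vertices. In particular, $C$ visits each triangle at most once, and it enters
and leaves along different edges of $H$. The triangles visited thus trace a
cycle of $H$, say with $s$ left turns and $r$ right turns, where $s+r\le2m^2$.

Suppose that $C$ enters $T_v$ along the edge $e$. The next edge after $e$ in
anticlockwise order at $v$ is the one that turns right. Hence a right turn uses
two vertices of $T_v$, and a left turn uses three. By Lemma~\ref{lem:turns},
\[
|C|=3s+2r=\frac52(s+r)+\frac12(s-r)\le5m^2+3.
\]
The perimeter gap of $D$ is therefore at least $m^2-3=n/6-3$.
\end{proof}

\end{document}
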